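\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{The isomorphism problem for the Thompson like groups $V_n(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a permutation group $G\leq S_n$, let $V_n(G)$ be the supergroup of the Higman--Thompson group $V_n$ obtained by allowing $G$ to act on the tails of infinite words. Bleak, Donoven and Jonu\v{s}as proved that $V_n(G)\cong V_n$ exactly when $G$ is semiregular. We give a necessary and sufficient condition for $V_n(G)\cong V_m(H)$, for arbitrary $G$ and $H$, and show that it is decidable. The pointwise stabilisers in $G$ and $H$ must have the same conjugation maps and the same numbers of fixed points, and an explicit torsion element in a finite abelian group must vanish. The torsion condition is automatic if both groups are transitive, or if one of them is abelian or fixes a point. For example, $V_n(S_n)\cong V_n(S_{n-1})$ for every $n$. The proofs use Rubin's Theorem, transducers, and row operations on matrices of bisets.
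\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, let $X=\{1,\dots,n\}$ and let $G\leq S_n$. The group $G$ acts letter by letter on the set $X^*$ of finite words and on the Cantor space $X^\omega$. The \emph{cone} of $\alpha\in X^*$ is the clopen set $\alpha X^\omega$, and a \emph{$G$-similarity} is a map between cones of the form
\[
\alpha\xi\longmapsto\beta\,g(\xi)\qquad(\alpha,\beta\in X^*,\ g\in G).
\]
The homeomorphisms of $X^\omega$ that are locally $G$-similarities form the group $V_n(G)$. When $G$ is trivial this is the Higman--Thompson group $V_n$ \cite{Higman}. In this article we determine when two of the groups $V_n(G)$ are isomorphic.

The question was taken up by Farley and Hughes \cite{FH}, who used Rubin's Theorem and groups of germs to tell many of these groups apart. Bleak, Donoven and Jonu\v{s}as \cite{BDJ} then found unexpected isomorphisms. They proved that $V_n(G)\cong V_n$ if and only if $G$ is semiregular. More generally, they proved that $V_n(NG)\cong V_n(G)$ whenever $G$ normalises a semiregular group $N$ and preserves a transversal of its orbits. Aroca and Bleak \cite{AB} later constructed embeddings between groups in the family. We know of no earlier classification, even for transitive $G$.

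Several of our methods are adapted from elsewhere. The description of a homeomorphism by its local actions comes from Grigorchuk, Nekrashevych and Sushchanski\u{\i} \cite{GNS}, and Lemma \ref{lem:sync} is an analogue of the synchronisation of automorphisms of $V_n$ proved in \cite{BCMNO}. Bisets are the standard language for self-similar groups \cite{Nek}. Matsumoto and Matui \cite{MM} related orbit equivalence of shifts of finite type to flow equivalence, and our matrix moves follow Williams \cite{Williams}, Parry and Sullivan \cite{PS}, and Franks \cite{Franks}. For \emph{free} actions of a finite group on shifts of finite type, flow equivalence is governed by elementary equivalence of matrices over the group ring, by Boyle and Sullivan \cite{BS} and Boyle, Carlsen and Eilers \cite{BCE}. Our actions are not free, and a category of bisets takes the place of the group ring.

\subsection{Notation}
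Throughout, $G\leq S_n$ acts on $X$ and $H\leq S_m$ acts on $Y=\{1,\dots,m\}$, where $n,m\geq2$. Maps act on the left. We write $\Fix(P)$ for the set of letters fixed by $P$.

A \emph{fixer} of $G$ is the pointwise stabiliser of a nonempty set of letters, that is, the stabiliser $G_w$ of a nonempty word. Equivalently, it is a subgroup that fixes a letter and has more fixed letters than any larger subgroup. The set $\F_G$ of fixers contains the trivial group and is closed under conjugation and intersection. A \emph{$G$-map} between subgroups of $G$ is a homomorphism of the form $p\mapsto gpg^{-1}$ with $g\in G$. We put $\Out_G(P)=N_G(P)/PC_G(P)$.

A \emph{local equivalence} $\theta$ from $G$ to $H$ assigns to each $P\in\F_G$ a fixer $\theta P\in\F_H$ and an isomorphism $\theta_P\colon P\to\theta P$, in such a way that
\begin{itemize}
\item[(L1)] $|\Fix(P)|=|\Fix(\theta P)|$;
\item[(L2)] a homomorphism $\phi\colon P\to P'$ is a $G$-map if and only if $\theta_{P'}\phi\,\theta_P^{-1}$ is an $H$-map;
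\item[(L3)] every fixer of $H$ is conjugate to some $\theta P$.
\end{itemize}
Taking $P=1$ in (L1) gives $n=m$.

Let $\C$ be a set of subgroups of $G$ closed under conjugation and intersection. For $K,L\in\C$, a \emph{basic biset} from $K$ to $L$ is a set $K\times_PL$, with its left $K$-action and right $L$-action, where the \emph{middle group} $P\in\C$ is embedded in $K$ and $L$ by $G$-maps. Bisets are taken up to isomorphism, and $\Hom(K,L)$ is the free abelian group on the basic bisets. By the double coset formula, a product over $L$ of two basic bisets is a disjoint union of basic bisets. So we obtain an additive category $\B(\C)$. Its objects are finite lists of members of $\C$, and its morphisms are matrices, which are composed from left to right by matrix multiplication. We compare morphisms coefficientwise, and call $E$ \emph{positive} if $E\geq0$.

We set $K_1(\B(\C))=K_1(\End A_0)$, where $A_0$ lists one member of each conjugacy class in $\C$. Every automorphism $U$ of an object has a class $[U]$ in this group, and we use the following standard facts. The class is additive on products and on block triangular matrices. It vanishes if and only if some $U\oplus1$ is a product of elementary matrices. Finally, $1+ab$ is invertible if and only if $1+ba$ is, and then $[1+ab]=[1+ba]$.

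Given a local equivalence $\theta$, we identify $P$ with $\theta P$, and each fixer of $H$ with some $\theta P$ by a conjugation. By (L2) and (L3) this identifies $\B(\F_G)$ with $\B(\F_H)$, preserving basic bisets. By (L1) and Burnside's theorem on marks, $X\cong Y$ as $K$-sets for every fixer $K$. Let $K_1,\dots,K_a$ be the stabilisers of orbit representatives for $G$ on $X$, and let $K_{a+1},\dots,K_{a+b}$ be those for $H$ on $Y$. Regarding $G$ and $H$ as bisets, define two endomorphisms of this list by
\begin{equation}\label{eq:EF}
E_{ij}=\begin{cases}{}_{K_i}G_{K_j}&j\leq a,\\0&j>a,\end{cases}
\qquad
F_{ij}=\begin{cases}0&j\leq a,\\{}_{K_i}H_{K_j}&j>a.\end{cases}
\end{equation}
We will see that $(E-F)^2=0$. The \emph{torsion} of $\theta$ is
\[
\tau(\theta)=[1+E-F]\in K_1(\B(\F_G)).
\]

\subsection{Statement of Results}
For a finite group $W$, let $SK_1(\Z[W])$ be the kernel of $K_1(\Z[W])\to K_1(\mathbb{C}[W])$. This group is finite. It is trivial when, for instance, $W$ is cyclic, symmetric, or an elementary abelian $2$-group \cite{Oliver}.

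\begin{thm}\label{thm:main}
Let $G\leq S_n$ and $H\leq S_m$, with $n,m\geq2$. Then $V_n(G)\cong V_m(H)$ if and only if there is a local equivalence $\theta$ from $G$ to $H$ with $\tau(\theta)=0$.

The torsion of any local equivalence lies in the finite group $\bigoplus_P SK_1(\Z[\Out_G(P)])$, where $P$ runs over the conjugacy classes of fixers. There is an algorithm that decides from $G$ and $H$ whether $V_n(G)\cong V_m(H)$.
\end{thm}

In many cases the torsion can be ignored.

\begin{thm}\label{thm:clean}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $G$ and $H$ are transitive;
\item[(b)] $G$ fixes a letter;
\item[(c)] $SK_1(\Z[\Out_G(P)])=0$ for every fixer $P$, as happens when $G$ is abelian.
\end{itemize}
Then $V_n(G)\cong V_m(H)$ if and only if $G$ and $H$ are locally equivalent.

Moreover, for any $k\geq2$, arbitrary groups $G$ and $H$ are locally equivalent if and only if $V_{n^k}(G)\cong V_{m^k}(H)$, where $G$ and $H$ act diagonally on $X^k$ and $Y^k$.
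\end{thm}

We have not determined whether $\tau(\theta)$ can ever be nonzero. Theorem \ref{thm:main} does not depend on the answer. Both theorems of \cite{BDJ} are recovered in Section \ref{sec:examples}.

\section{Local Equivalence}\label{sec:local}

In this section we assume that $V_n(G)\cong V_m(H)$ and construct a local equivalence.

\subsection{Rubin's Theorem}
Rubin's Theorem \cite{Rubin} says that an isomorphism between locally dense groups of homeomorphisms of locally compact Hausdorff spaces without isolated points is induced by a homeomorphism. It applies to our groups \cite{FH,BDJ}, so there is a homeomorphism $\psi\colon X^\omega\to Y^\omega$ with $\psi V_n(G)\psi^{-1}=V_m(H)$. Every germ of a $G$-similarity is a germ of an element of $V_n(G)$. Hence $\psi$ conjugates local $G$-similarities to local $H$-similarities, and $\psi^{-1}$ does the reverse.

Let $q\colon X^\omega\to Y^\omega$ be a homeomorphism onto a clopen set, and let $\alpha\in X^*$. Write $o(q,\alpha)$ for the longest common prefix of $q(\alpha X^\omega)$, and define the \emph{local action} $q_\alpha$ by $q(\alpha\xi)=o(q,\alpha)\,q_\alpha(\xi)$. Then $(q_\alpha)_\beta=q_{\alpha\beta}$, and for $g\in G$ and $h\in H$ we have
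\begin{equation}\label{eq:equiv}
(hqg^{-1})_{g\alpha}=hq_\alpha g^{-1},\qquad o(hqg^{-1},g\alpha)=h\,o(q,\alpha).
\end{equation}

\begin{lem}\label{lem:sync}
There is $N\geq1$ such that $\psi_{\alpha w}\in H\psi_w$ and $\psi_{gw}\,g\in H\psi_w$ for all $\alpha\in X^*$, all $g\in G$, and all words $w$ with $|w|\geq N$.
\end{lem}

\begin{proof}
Let $f$ be one of the finitely many maps $\xi\mapsto x\xi$ ($x\in X$) and $\xi\mapsto g\xi$ ($g\in G$). By compactness, $\psi f\psi^{-1}$ is an $H$-similarity on every sufficiently small cone. For all long $w$ this includes the cone of $o(\psi,w)$, so that $\psi f(w\xi)=\gamma\,h\psi_w(\xi)$ for some $\gamma\in Y^*$ and $h\in H$. The image of $h\psi_w$ has no common prefix. Thus $\psi_{xw}=h\psi_w$ in the first case and $\psi_{gw}\,g=h\psi_w$ in the second. Induction on $|\alpha|$ finishes the proof.
\end{proof}

Define a finite transducer $\T$ with state set
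\[
Q=\{(w,q): w\in X^N,\ q\in H\psi_w\}.
\]
On reading $x$ in the state $(w,q)$, it outputs $o(q,x)$ and moves to $(w',q_x)$, where $w'$ consists of the last $N$ letters of $wx$. By Lemma \ref{lem:sync} and \eqref{eq:equiv}, this is well defined, and $G\times H$ acts on $\T$ by $(g,h)(w,q)=(gw,hqg^{-1})$. The factor $G$ acts freely because $q$ is injective. The factor $H$ acts freely because $q$ has open image.

\subsection{Fixers}
We will use the following observation, obtained by comparing the two sides letter by letter.
\begin{itemize}
\item[$(\dagger)$] Let $f$ be the similarity $\alpha\xi\mapsto\beta\,g(\xi)$, let $P\leq G$ fix $\alpha$, and suppose that $fp=\phi(p)f$ for all $p\in P$, where $\phi(p)\in G$. Then $\phi(p)=gpg^{-1}$, and $\phi(P)$ fixes $\beta$.
\end{itemize}

Let $P\leq G$ be any subgroup that fixes a letter, and choose $(w,q)\in Q$ with $w$ fixed by $P$. Since both factors act freely, there is a unique injective homomorphism $\theta_P\colon P\to H$ with
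\[
qp=\theta_P(p)\,q\qquad(p\in P).
\]
Its image $\theta P$ fixes $q(x^\omega)$ for $x\in\Fix(P)$, so it fixes a letter.

\begin{lem}\label{lem:local}
The maps $\theta_P$, for $P\in\F_G$, form a local equivalence from $G$ to $H$.
\end{lem}

\begin{proof}
Let $(w',q')$ be another choice for $P$. Reading $w'$ from $(w,q)$ leads to the state $(w',q_{w'})$, which defines the same homomorphism as $(w,q)$ by \eqref{eq:equiv}. Since $q'\in Hq_{w'}$, the map $\theta_P$ is independent of the choice up to conjugation in $H$. Now let $\phi\colon P\to P'$ be conjugation by $g$, and let $(w',q')$ define $\theta_{P'}$. Then $(g^{-1}w',q'g)$ is a choice for $P$ that defines $\theta_{P'}\phi$. Hence $\theta_{P'}\phi\,\theta_P^{-1}$ is an $H$-map.

Let $\theta'$ be constructed in the same way from $\psi^{-1}$, and let $q$ and $q'$ define $\theta_P$ and $\theta'_{\theta P}$. The map $q'q$ is locally a $G$-similarity, and it intertwines $p$ with $\theta'_{\theta P}\theta_P(p)$. Applying $(\dagger)$ near a point fixed by $P$ shows that $\theta'_{\theta P}\theta_P$ is a $G$-map. The composite in the other order is likewise an $H$-map. This gives the remaining implication in (L2). It also gives (L3), once we know that $\theta$ and $\theta'$ take fixers to fixers.

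For (L1), put $X_0=\Fix(P)$ and $Y_0=\Fix(\theta P)$. The map $q$ takes $X_0^\omega$ homeomorphically onto the clopen subset $q(X^\omega)\cap Y_0^\omega$ of $Y_0^\omega$. Any clopen set $Z\subseteq Y_0^\omega$ is a disjoint union of sets $\gamma Y_0^\omega$, and the number $\mu(Z)$ of these sets is well defined in $\Z/(|Y_0|-1)\Z$. For $\alpha\in X_0^*$, the injective map $q(\xi)\mapsto q(\alpha\xi)$ is locally an $H$-similarity and commutes with $\theta P$. By $(\dagger)$ it takes every small set $\gamma Y_0^\omega$ in its domain onto a set of the same form. So $\mu(q(\alpha X_0^\omega))$ has a value $\mu_0$ independent of $\alpha$, and additivity gives $|X_0|\mu_0=\mu_0$. Some set $\gamma Y_0^\omega$ is a finite disjoint union of sets $q(\alpha X_0^\omega)$, so $\mu_0$ is a unit. Therefore $|Y_0|-1$ divides $|X_0|-1$. The same argument for $\theta'$ gives the opposite divisibility, and so $|X_0|=|Y_0|$.

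All of this holds for every subgroup that fixes a letter. If $\theta P$ is properly contained in a subgroup with the same number of fixed letters, then applying $\theta'$ shows that the same is true of $P$. So $\theta$ takes fixers to fixers, and by symmetry so does $\theta'$.
\end{proof}

\section{Bisets and torsion}

In this section we compute $K_1(\B(\C))$ and show that the torsion can be read off from many pairs of matrices besides \eqref{eq:EF}. The first lemma resembles the splitting of equivariant Whitehead groups (see \cite{Lueck}).

\begin{lem}\label{lem:split}
Let $K$ be a maximal member of $\C$, and let $\C'$ be obtained by removing the conjugates of $K$. Then the inclusions induce an isomorphism
\[
K_1(\B(\C'))\oplus K_1(\Z[\Out_G(K)])\cong K_1(\B(\C)).
\]
Hence $K_1(\B(\C))\cong\bigoplus_PK_1(\Z[\Out_G(P)])$, summed over the conjugacy classes in $\C$. The same holds with coefficients in $\Z[z]$, compatibly with evaluation of $z$.
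\end{lem}

\begin{proof}
The subcategory $\B'=\B(\C')$ is full. A basic biset $L\times_PL'$ is the product of the induction biset ${}_LL_P$ and the restriction biset ${}_PL'_{L'}$. So the ideal $J$ of morphisms factoring through $\B'$ is spanned by the basic bisets with middle group in $\C'$. The remaining basic bisets in $\End A_0$ span a copy of the ring $\Z[\Out_G(K)]$, complementary to $J$. Thus every invertible matrix over $\End A_0$ is uniquely of the form $(1+j)\sigma$, where $j\in J$ and $\sigma$ is an invertible matrix over $\Z[\Out_G(K)]$ extended by the identity.

Write $j=ab$ with middle object in $\B'$, and put $r(1+j)=[1+ba]\in K_1(\B')$. This class is unchanged by the moves $(ac,b)\leftrightarrow(a,cb)$ with $c$ in $\B'$. We claim that these moves connect any two factorisations of $j$. If $j$ is an endomorphism of $A$, the classes of pairs $(a,b)$ form the tensor product $\Hom(A,-)\otimes_{\B'}\Hom(-,A)$. By moving restrictions from $a$ to $b$, and then inductions from $b$ to $a$, we see that it is spanned by the tensors of an induction with a restriction. Two such tensors with the same product are equal, since they differ by moving an isomorphism of middle groups. So multiplication takes this spanning set bijectively to a basis of $J$, which proves the claim.

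Next, $(1+ab)(1+a'b')-1$ factors through the row $(a\ \ a')$, and the class given by this factorisation is that of
\[
1+\begin{pmatrix}b+ba'b'\\b'\end{pmatrix}\begin{pmatrix}a&a'\end{pmatrix}
=\begin{pmatrix}1+ba&ba'\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b'a&1+b'a'\end{pmatrix}.
\]
So $r$ is a homomorphism, and it is clearly invariant under conjugation. Therefore $(1+j)\sigma\mapsto(r(1+j),[\sigma])$ is a homomorphism on $K_1(\B(\C))$. It is inverse to the map in the statement, because $[1+ab]=[1+ba]$. The argument is the same over $\Z[z]$.
\end{proof}

\subsection{Graphs}
Consider a span $S\leftarrow T\to S'$ of finite $G$-sets with stabilisers in $\C$, and choose orbit representatives $s_i\in S$ and $s'_j\in S'$. The span has a positive matrix, whose $(i,j)$ entry is the biset
\[
\{(t,g)\in T\times G: t\text{ maps to }s_i\text{ and to }gs'_j\},\qquad k(t,g)l=(kt,kgl),
\]
from $G_{s_i}$ to $G_{s'_j}$. Fibre products of spans correspond to products of matrices. In particular, a finite directed graph $\Gamma$ with a $G$-action gives an endomorphism $M(\Gamma)$.

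Let $\Delta_k(X)$ be the de Bruijn graph. Its vertex set is $X^k$, and each word of length $k+1$ is an edge from its first $k$ letters to its last $k$ letters. The graph $\Delta_0(X)$ has one vertex, with stabiliser $G$. We denote its matrix in $\B(\F_G\cup\{G\})$ simply by $X$.

For endomorphisms $M$ and $M'$, write $M\simeq M'$ if $M\oplus1=S(M'\oplus1)T$ for some identity matrices and some isomorphisms $S,T$ with $[ST]=0$. This is an equivalence relation. A matrix with a unitriangular diagonal block is equivalent to the Schur complement of that block. This has two consequences:
\begin{itemize}
\item $1-ab\simeq1-ba$, since both are Schur complements in $\left(\begin{smallmatrix}1&a\\b&1\end{smallmatrix}\right)$.
\item The class of $1-M(\Gamma)$ is unchanged if we \emph{eliminate} an invariant set of vertices that spans no cycle, replacing each path through the set by a single edge.
\end{itemize}

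\begin{lem}\label{lem:cover}
Let $\phi\colon\Gamma\to\Gamma'$ be an equivariant map of graphs with stabilisers in $\C$. Suppose that $\phi$ is onto on vertices and bijective on the edges leaving each vertex, and that for some $l$ the last vertex of a path of length $l$ is determined by the image of the path. Then $1-M(\Gamma)\simeq1-M(\Gamma')$. The same holds with the directions of all edges reversed.
\end{lem}

\begin{proof}
Let $S_j$ be the set of pairs $(\pi,s)$, where $\pi$ is a path of length $j$ in $\Gamma'$ that has a lift ending at $s$. Let $a$ be the span from $S_{j+1}$ to $S_j$ given by deleting the first edge of $\pi$. Let $b$ be the span from $S_j$ to $S_{j+1}$ that joins $(\pi,s)$ to $(\pi\phi(e),s')$ for each edge $e$ from $s$ to $s'$. Then $ba$ is a graph $\Gamma^{(j)}$ on $S_j$, and $ab=\Gamma^{(j+1)}$. Since $\Gamma^{(0)}=\Gamma$, we get $1-M(\Gamma)\simeq1-M(\Gamma^{(l)})$. By hypothesis, $\Gamma^{(l)}$ is isomorphic to the graph constructed in the same way from the identity map of $\Gamma'$. The result follows, and the reversed case is symmetric.
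\end{proof}

\subsection{Codings}
Fix a local equivalence $\theta$. Let $(K_i)$ be a list of fixers such that every fixer has a $G$-map to some $K_i$. A positive endomorphism $E$ of this list is a \emph{coding} if
\begin{itemize}
\item[(C1)] $\bigsqcup_jE_{ij}/K_j\cong X$ as a $K_i$-set, for every $i$;
\item[(C2)] for some $l\geq1$, the restriction of row $i$ of $E^l$ along a $G$-map $P\to K_i$ depends only on the fixer $P$, and not on $i$ or on the map.
\end{itemize}
This notion is the same for $G$ and for $H$. We call $E$ a \emph{$G$-coding} if also $1-E\simeq1-X$ in $\B(\F_G\cup\{G\})$, and we define \emph{$H$-codings} in the same way.

For $k\geq1$, the matrix $M(\Delta_k(X))$ is a $G$-coding. Indeed, its $k$th power factors through the one-point $G$-set, which gives (C2), and Lemma \ref{lem:cover} applies to the map $\Delta_k(X)\to\Delta_0(X)$ that records the last letter of an edge. We may \emph{pad} a coding by adding any fixer to the list, with a zero column, and with a row that is the restriction of an old row along a $G$-map. Padding preserves codings, $G$-codings and $H$-codings. The matrices in \eqref{eq:EF} are paddings of $M(\Delta_1(X))$ and $M(\Delta_1(Y))$.

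Let $E$ and $F$ be codings of the same list, and let $l$ be as in (C2) for $E$. By (C1), row $i$ of $FE^l$ is a sum over the orbits $K_i/P$ in $X$, and each term is induced from the row that (C2) attaches to $P$. This sum does not depend on $F$, so $(E-F)E^l=0$. Hence
\begin{equation}\label{eq:U}
U_{E,F}(z):=(1-zF)(1-zE)^{-1}=1+z(E-F)(1+zE+\dots+z^{l-1}E^{l-1})
\end{equation}
is a polynomial in $z$, with polynomial inverse $U_{F,E}(z)$. Put $U_{E,F}=U_{E,F}(1)$. Then
\[
U_{E,F}(1-E)=1-F,\qquad U_{F,F'}U_{E,F}=U_{E,F'}.
\]
Padding both $E$ and $F$ replaces $U_{E,F}$ by a matrix $\left(\begin{smallmatrix}U_{E,F}&0\\ *&1\end{smallmatrix}\right)$, which has the same class. For the pair \eqref{eq:EF} we may take $l=1$. So for that pair $(E-F)E=(E-F)F=0$ and $\tau(\theta)=[U_{E,F}]$.

\begin{lem}\label{lem:torsion}
If $E$ is any $G$-coding and $F$ is any $H$-coding of the same list, then $[U_{E,F}]=\tau(\theta)$.
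\end{lem}

\begin{proof}
Pad this pair and the pair \eqref{eq:EF} to a common list. By the product formula and symmetry, it is enough to show that $U=U_{E,E'}$ has class zero whenever $E$ and $E'$ are both $G$-codings. By Lemma \ref{lem:split} we may work in $\B(\F_G\cup\{G\})$. The endomorphism ring $R$ of the object $G$ is a subring of the Burnside ring, with $G\times_PG$ corresponding to $G/P$. So marks embed $R$ in some $\Z^c$.

We first show that $[U]$ comes from $K_1(R)$. Put $f=1-X\in R$. From $U(1-E)=1-E'$ and $1-E\simeq f\simeq1-E'$ we obtain automorphisms $S,T$ of an object $G\oplus B$ with $S(f\oplus1)=(f\oplus1)T$ and $[S]-[T]=[U]$. They have the form
\[
S=\begin{pmatrix}s&fb\\a&d\end{pmatrix},\qquad T=\begin{pmatrix}t&b\\af&d\end{pmatrix},\qquad sf=ft.
\]
If $(t'\ \ b')$ is the first row of $T^{-1}$, then
\[
\begin{pmatrix}s&sf&fb\\0&1&0\\a&af&d\end{pmatrix}(1\oplus T^{-1})=\begin{pmatrix}s&f&0\\0&t'&b'\\a&0&1\end{pmatrix}.
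\]
The left side has class $[S]-[T]$. The right side has the class of $\left(\begin{smallmatrix}s&f\\-b'a&t'\end{smallmatrix}\right)\in GL_2(R)$.

Next, $K_1(R)=R^\times$ for every subring $R$ of $\Z^c$. Indeed, by induction on $c$, a matrix of determinant $1$ can be multiplied by elementary matrices so that its first $c-1$ coordinates are the identity. Its last coordinate is then congruent to $1$ modulo $d$, where $0\times d\Z$ is the kernel of $R\to\Z^{c-1}$. For $r\geq3$, the congruence subgroup of level $d$ in $SL_r(\Z)$ is normally generated by the elementary matrices of level $d$ \cite{BLS,Mennicke}. So the matrix is trivial in $K_1(R)$.

Thus $[U]=[u]$ for some $u\in R^\times$. Each mark $R\to\Q$ gives an additive functor $A\mapsto\Hom(A,G)\otimes_R\Q$ to finite-dimensional vector spaces, and hence a determinant on $K_1$. The determinant of $U_{E,E'}(z)$ is a unit of $\Q[z]$ with constant term $1$, so it equals $1$. The determinant of $u$ is its mark. So every mark of $u$ is $1$, and $u=1$.
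\end{proof}

\section{The torsion of a Rubin conjugator}

We return to the transducer $\T$ of Section \ref{sec:local} and complete the forward implication of Theorem \ref{thm:main}.

\begin{lem}\label{lem:necessity}
The local equivalence of Lemma \ref{lem:local} has $\tau(\theta)=0$.
\end{lem}

\begin{proof}
The quotient $\T/H$ is the $G$-graph $\Delta_N(X)$. Let $\Gamma$ be the $H$-graph $\T/G$. Choose representatives $(w_i,q_i)$ for the orbits of $G\times H$ on $Q$ so that $(w_i,q_i)$ defines $\theta_{G_{w_i}}$. The stabiliser of this state is then the graph of $\theta_{G_{w_i}}$. Since both factors act freely, each entry of $M(\T)$ maps bijectively onto the corresponding entries of $M(\Delta_N(X))$ and $M(\Gamma)$. So the stabilisers in $\Gamma$ are fixers of $H$, and $\theta$ identifies $E=M(\Delta_N(X))$ with $M(\Gamma)$. We will prove that $1-M(\Gamma)\simeq1-Y$. Then $E$ is both a $G$-coding and an $H$-coding, and Lemma \ref{lem:torsion} gives $\tau(\theta)=[U_{E,E}]=0$.

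By \eqref{eq:equiv}, each edge $e$ of $\Gamma$ is labelled by an output word $o(e)$, and each vertex $s$ has a clopen set $Z_s=q(X^\omega)$. These data are $H$-equivariant, and $Z_s$ is the disjoint union of the sets $o(e)Z_{s'}$ over the edges $e$ from $s$ to $s'$. Long paths have long labels, by uniform continuity. So the labels identify the infinite paths from $s$ with the points of $Z_s$. We claim the following.
\begin{itemize}
\item[$(*)$] If two infinite paths have labels $\beta\eta$ and $\beta'\eta$, then for some prefix $\kappa$ of $\eta$ they have initial segments labelled $\beta\kappa$ and $\beta'\kappa$ that end at the same vertex.
\end{itemize}
To see this, lift the paths to $\T$, starting at $(w,q)$ and $(w',q')$. Near $q^{-1}(\beta\eta)$, the composite of $q$, the map $\beta\zeta\mapsto\beta'\zeta$, and $q'^{-1}$ is a $G$-similarity $\alpha\xi\mapsto\alpha'g(\xi)$. Lengthen $\alpha$ by at least $N$ letters, and far enough that $o(q,\alpha)=\beta\kappa$ for some $\kappa$. Then $q'(\alpha'g(\xi))=\beta'\kappa\,q_\alpha(\xi)$ for all $\xi$. Hence $o(q',\alpha')=\beta'\kappa$ and $q'_{\alpha'}=q_\alpha g^{-1}$. The states reached by reading $\alpha$ and $\alpha'$ therefore differ by $g$, which proves $(*)$.

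Choose $l$ so that every $Z_s$ is a union of cones of words of length $l$. Define a graph $\Gamma_1$ whose vertices are the pairs $(s,\gamma)$ with $\gamma\in Y^l$ and $\gamma Y^\omega\subseteq Z_s$. For each edge $e$ from $s$ to $s'$ and each vertex $(s',\gamma')$, write $o(e)\gamma'=\gamma\delta$ with $|\gamma|=l$, and draw an edge labelled $\delta$ from $(s,\gamma)$ to $(s',\gamma')$. The projection $\Gamma_1\to\Gamma$ is bijective on incoming edges, and the first vertex of a long path is determined by its image. By Lemma \ref{lem:cover}, $1-M(\Gamma_1)\simeq1-M(\Gamma)$.

A path from $(s,\gamma)$ with label $\beta\eta$ projects to a path with label $\gamma\beta\eta$. The second coordinate of each of its vertices records the next $l$ letters of that projected label. So $(*)$ holds in $\Gamma_1$. Moreover, at every vertex of $\Gamma_1$ the cones of the outgoing labels partition $Y^\omega$.

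In particular, an edge of $\Gamma_1$ with empty label is the only edge leaving its initial vertex. There is no cycle of such edges, so we can eliminate their initial vertices. Then replace the edges leaving each remaining vertex by the tree of prefixes of their labels, which is the reverse of an elimination. All stabilisers are still fixers, and the resulting graph $\Gamma_2$ has $1-M(\Gamma_2)\simeq1-M(\Gamma_1)$. Each vertex of $\Gamma_2$ has exactly one outgoing edge for each letter of $Y$. By $(*)$, two paths in $\Gamma_2$ with the same infinite label eventually coincide, and by K\"onig's lemma they do so within a bounded number of steps. So Lemma \ref{lem:cover} applies to the labelling $\Gamma_2\to\Delta_0(Y)$, and $1-M(\Gamma_2)\simeq1-Y$.
\end{proof}

\section{Isomorphism}

We now turn a local equivalence with zero torsion into an isomorphism. The main task is to realise row operations by homeomorphisms, which requires the matrices to stay positive.

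Let $E$ be a positive endomorphism of a list $(K_i)$ of fixers. We call the indices \emph{vertices}. We write $E_i$ for row $i$ of $E$, and $e_i$ for row $i$ of the identity. A \emph{path} of length $l\geq0$ from $i$ to $j$ is an element of the biset $(E^l)_{ij}$. Put
\[
C_i=\varprojlim_l\ \bigsqcup_j(E^l)_{ij}/K_j .
\]
Since the right actions are free, concatenation with a path $p$ from $i$ to $j$ is a homeomorphism from $C_j$ onto a clopen subset of $C_i$. Let $V(E,i)$ be the group of homeomorphisms of $C_i$ that locally have the form $p'p^{-1}$, where $p$ and $p'$ are paths from $i$ to a common vertex. This group depends only on the abstract groups $K_j$ and bisets $E_{jj'}$.

For $E=M(\Delta_k(X))$ we have $C_i=X^\omega$. The paths from $i$ to $j$ act as the maps $\xi\mapsto\alpha\,g(\xi)$ for which $w_i\alpha$ ends in $gw_j$, where the $w_j$ are the orbit representatives. Every $G$-similarity has the form $p'p^{-1}$ on each subcone $k$ levels down, so $V(E,i)=V_n(G)$. The same is true at every vertex of any padding of $E$.

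We use two \emph{moves}, together with their inverses.
\begin{itemize}
\item[(M1)] Adjoin a vertex with a zero column and a positive row.
\item[(M2)] If $i\neq j$ and $0\leq\lambda\leq E_{ij}$, replace the summand $\lambda e_j$ of $E_i$ by $\lambda E_j$.
\end{itemize}
The move (M2) adds $\lambda$ times row $j$ of $E-1$ to row $i$.

\begin{lem}\label{lem:moves}
The moves preserve the isomorphism type of $V(E,v)$, for any vertex $v$ that is present throughout.
\end{lem}

\begin{proof}
For (M1), no path from $v$ visits the new vertex. For (M2), an edge in $\lambda$ cannot be followed by another edge in $\lambda$, since $i\neq j$. So the new paths are exactly the old paths whose last edge is not in $\lambda$, and any other old path becomes a new path when extended by any one edge. This identifies the old and new spaces $C_v$. It also identifies the groups, since $p'p^{-1}$ is locally $(p'e)(pe)^{-1}$ for edges $e$.
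\end{proof}

Call a fixer, or a vertex carrying it, \emph{thin} if it fixes exactly one letter, and \emph{thick} otherwise. Thin fixers are maximal. Call a basic biset \emph{invertible} if both maps from its middle group are isomorphisms. A \emph{basic row} is a row $\lambda e_j$ with $\lambda$ basic, and $\supp E_i$ is the set of basic rows that occur in $E_i$.

\begin{lem}\label{lem:pump}
Suppose that the following hold for each thick vertex $i$.
\begin{itemize}
\item[(P1)] For every $j$, each basic biset from $K_i$ to $K_j$ occurs in $(E^l)_{ij}$ for some $l\geq1$.
\item[(P2)] There is a cycle of invertible basic bisets occurring in $E$ that avoids $i$ and whose vertex groups are conjugate to $K_i$.
\end{itemize}
Then, by applying \textup{(M2)} and its inverse to thick rows only, we can make every coefficient of every thick row as large as we wish.
\end{lem}

\begin{proof}
Fix a thick vertex $i$. Call two positive rows \emph{equivalent} if they are related by replacing summands $\lambda e_j$ by $\lambda E_j$, and the reverse, always with $j\neq i$. The moves allow us to replace $E_i$ by any equivalent row. Write $\rho\succeq\sigma$ if $\rho$ is equivalent to a row that is at least $\sigma$. This relation is transitive, and is compatible with sums and with left multiplication by bisets. Let
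\[
L_i=\{\lambda\text{ a basic row}: E_i\succeq E_i+\lambda\}.
\]
We can enlarge $E_i$ so that all members of $L_i$ occur in it as often as we wish. Enlarging rows preserves (P1) and (P2). We record three facts.
\begin{itemize}
\item[(i)] If $\lambda e_j\in L_i$ and $j\neq i$, then every basic row occurring in $\lambda E_j$ lies in $L_i$. We say that $L_i$ is \emph{closed at $j$}.
\item[(ii)] If $E_i\succeq\lambda$ and $\lambda\succeq\lambda+\mu$, with $\mu$ a basic row, then $\mu\in L_i$.
\item[(iii)] If $j\neq i$ and $K_j$ is conjugate to $K_i$, then $E_i\succeq\mu e_j$ for some invertible $\mu$.
\end{itemize}
The first two are immediate. For (iii), use (P1) to choose a shortest walk from $i$ to $j$ whose product of bisets contains an invertible one. If such a walk is cut at a vertex whose group has order $|K_i|$, both parts again contain an invertible biset. So the walk does not return to $i$, and we can expand $E_i$ along it.

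We first show that $L_i$ contains $\phi e_i$ for some invertible $\phi$. Take a simple cycle as in (P2), and a shortest walk from the cycle to $i$ whose product contains an invertible biset $\chi$. By the same cutting argument, this walk meets the cycle only at its first vertex $j$, and meets $i$ only at its end. Hence $e_j\succeq\epsilon+\chi e_i$, where $\epsilon$ is the edge of the cycle leaving $j$. The product around the cycle has finite order, so going around it enough times gives $\epsilon\succeq e_j$. Thus $e_j\succeq e_j+\chi e_i$, and (ii) and (iii) give $\mu\chi e_i\in L_i$.

We may therefore assume that every thick vertex has at least two invertible loops, counted with multiplicity. Among the matrices that are at least $E$ and can be reached by the permitted moves, pass to one with the largest total support. Then $L_i\subseteq\supp E_i$ for every thick $i$, and this remains true after any further enlargement.

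By (P2) there is $j\neq i$ with $K_j$ conjugate to $K_i$. If $\phi_1$ and $\phi_2$ are invertible loops at $j$, then $e_j\succeq\phi_1e_j+\phi_2e_j\succeq2e_j$, again because they have finite order. So $\mu e_j\in L_i$ for some invertible $\mu$, by (ii) and (iii). Now (i) gives
\[
\mu\supp E_j\subseteq L_i\subseteq\supp E_i .
\]
There are similar inclusions with $i$ and $j$ exchanged. Comparing cardinalities, we get $\supp E_i=L_i=\mu L_j$. Since $L_j$ is closed at $i$, so is $L_i$. Thus $L_i$ contains $\supp E_i$ and is closed at every vertex. By (P1) it contains every basic row from $K_i$. We finish by enlarging the thick rows one after another.
\end{proof}

Let $\nu$ be the matrix, with rows indexed by the thick vertices and columns by all vertices, whose $(i,j)$ entry is the sum of all basic bisets from $K_i$ to $K_j$. A \emph{thick row operation} on $E-1$ adds a left multiple of one row to a different, thick, row.

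\begin{lem}\label{lem:rows}
Let $E$ and $F$ be positive endomorphisms of the same list. Suppose that the thin rows of $E-1$ are positive, that the thick rows of $E-1$ and of $F-1$ are at least $2\nu$, and that $F-1$ is obtained from $E-1$ by thick row operations. Then $V(E,v)\cong V(F,v)$ for every vertex $v$.
\end{lem}

\begin{proof}
Add a copy $\bar\imath$ of each thick vertex $i$. Let $e$ and $\bar e$ be the matrices with rows $e_i$ and $e_{\bar\imath}$, for $i$ thick. Let $r$ be any matrix of the same shape as $\nu$. Call a square matrix $a\geq0$ on the thick vertices \emph{admissible} for $r$ if $r+a\nu\geq\nu$. All sufficiently large $a$ are admissible. For admissible $a$, let $D(r,a)$ be the positive matrix with
\[
\text{the thin rows of }E,\qquad\text{thick rows }\ e+(\nu+\bar e),\qquad\text{new rows }\ \bar e+r+a(\nu+\bar e).
\]
Every basic biset from $K_i$ to $K_j$ occurs in the $(\bar\imath,j)$ entry. So (M2) can increase any coefficient of $a$ by one. Hence, up to moves, $D(r,a)$ does not depend on the admissible matrix $a$.

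Now let $r'$ be obtained from $r$ by adding $\lambda r_j$ to $r_i$, where $\lambda$ is basic and $j\neq i$. For thin $j$, we take $r_j$ to mean $E_j-e_j\geq0$. In that case (M2) at $(\bar\imath,j)$ turns $D(r,a)$ into $D(r',a)$. For thick $j$, choose $a$ with $a_{ij}\geq\lambda$. Then (M2) at $(\bar\imath,\bar\jmath)$ turns $D(r,a)$ into $D(r',a')$, where $a'$ is obtained from $a$ by the same row operation and is admissible for $r'$. These operations and their inverses generate all thick row operations.

Finally, let $r$ consist of the thick rows of $E-1$. Use (M1) to adjoin the new vertices to $E$, with rows $r-\nu$. The thick rows are $e+\nu+(r-\nu)$, and the inverse of (M2) turns them into $e+\nu+\bar e$. Since $r-\nu\geq\nu\geq e$, we can then apply (M2) to the identity biset in each position $(\bar\imath,i)$. The new rows become $\bar e+r$, so we have reached $D(r,0)$. The same applies to $F$, and Lemma \ref{lem:moves} completes the proof.
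\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The forward implication is Lemmas \ref{lem:local} and \ref{lem:necessity}. For the converse, let $\theta$ be a local equivalence with $\tau(\theta)=0$, and fix $k\geq n+4$.

\medskip\noindent\emph{Matching the thin rows.}
A thin fixer is the stabiliser $G_x$ of its unique fixed letter, and $x^k$ is the only word of length $k$ that it fixes. So $M(\Delta_k(X))$ has one thin vertex for each conjugacy class of thin fixers. The row of $x^k$ consists of an identity loop and, for each $G_x$-orbit of letters $x'\neq x$, the induction biset to the thick vertex $x^{k-1}x'$. All of these thick vertices are distinct. The same description holds for $H$, and $X\cong Y$ as $G_x$-sets. So we can identify the thin vertices and their successors in $M(\Delta_k(X))$ with those in $M(\Delta_k(Y))$, in such a way that the thin rows agree.

Pad each matrix by the remaining vertices of the other, all of which are thick. Every fixer is the stabiliser of a word of length $k$, so we may always pad by restricting along isomorphisms. We obtain a $G$-coding $E$ and an $H$-coding $F$ of one list, with the same thin rows.

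\medskip\noindent\emph{Row operations.}
List the thin vertices first. By \eqref{eq:U} we have $U_{E,F}=\left(\begin{smallmatrix}1&0\\ *&U^+\end{smallmatrix}\right)$, and by Lemma \ref{lem:torsion} we have $[U^+]=\tau(\theta)=0$. Since thin fixers are maximal, Lemma \ref{lem:split} shows that $[U^+]$ already vanishes in the category of thick fixers. So, after padding by further thick vertices, $U^+$ is a product of elementary matrices. Since $F-1=U_{E,F}(E-1)$, the matrices $E-1$ and $F-1$ differ by thick row operations.

\medskip\noindent\emph{Positivity.}
We check the hypotheses of Lemma \ref{lem:pump} for $M(\Delta_k(X))$. Consider a basic biset from $G_{w_i}$ to $G_{w_j}$, given by a fixer $P=G_u\leq G_{w_i}$ and the map $p\mapsto g^{-1}pg$. The word $w_i\,u\,(gw_j)$ is a path from $w_i$ to $gw_j$ with stabiliser $P$, and it contributes this biset to a power of the matrix. This is (P1).

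For (P2), let $K$ be thick, let $x\in\Fix(K)$, and let $u$ list each of the other letters of $\Fix(K)$ once. The words $(x^2u)^\omega$ and $(x^3u)^\omega$ trace cycles whose vertices and edges all have stabiliser $K$. Every vertex of the second cycle contains three equal consecutive letters, and no vertex of the first does. So the two cycles are disjoint modulo $G$, and any given vertex is avoided by one of them.

Apply Lemma \ref{lem:pump} to the de Bruijn part of $E$, making its thick rows very large. For each such row $i$, each padding vertex $j$, and each basic biset $\lambda$ from $K_i$ to $K_j$, we can now replace a summand $\lambda E_j$ by $\lambda e_j$. We do so while keeping every basic biset present and the matrix at least $E$. The whole matrix then satisfies (P1) and (P2), because each padding vertex reaches a de Bruijn vertex through an invertible biset. Apply Lemma \ref{lem:pump} again, so that the thick rows of $E-1$ are at least $2\nu$. Do the same for $F$.

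All of these moves are thick row operations. So Lemmas \ref{lem:moves} and \ref{lem:rows} give $V_n(G)\cong V_m(H)$.

\medskip\noindent\emph{The range of the torsion.}
Let $\theta$ be any local equivalence, let $E,F$ be as in \eqref{eq:EF}, and let $W=\Out_G(P)$ for a fixer $P$. By Lemma \ref{lem:split}, the $P$-component of $[U_{E,F}(z)]$ is a class in $K_1(\Z[z][W])$ that vanishes at $z=0$. Its determinant in any complex representation of $W$ is a unit of $\mathbb{C}[z]$, and so equals $1$. Setting $z=1$ shows that the $P$-component of $\tau(\theta)$ lies in $SK_1(\Z[W])$.

\medskip\noindent\emph{Decidability.}
There are finitely many local equivalences, and they can be listed. For each of them, the proof of Lemma \ref{lem:split} expresses the components of the torsion as explicit matrices in groups $GL_r(\Z[W])$, and we may take $r\geq3$. For such $r$, stability \cite{Vaserstein} identifies $K_1(\Z[W])$ with the abelianisation of $GL_r(\Z[W])$.

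The algorithm of \cite{BCNS} computes a finite presentation, on explicit generators, of the unit group of an order in a simple $\Q$-algebra. The group $GL_r(\Z[W])$ has finite index and decidable membership in a product of such groups, so the Reidemeister--Schreier method gives a presentation for it. We find a word for the given matrix by enumeration, and test that word in the abelianisation.
\end{proof}

The following consequence generalises the second theorem of \cite{BDJ}.

\begin{cor}\label{cor:subgroup}
Let $G\leq H\leq S_n$, and suppose that the identity maps of the fixers of $G$ form a local equivalence from $G$ to $H$. Then $V_n(G)\cong V_n(H)$.
\end{cor}

\begin{proof}
By (L3) we can choose orbit representatives for $H$ whose stabilisers $K_j$ are fixers of $G$. The $H$-coding $F=({}_{K_i}H_{K_j})$ factors as $ab$, where $a_i={}_{K_i}G_G$ and $b_j={}_GH_{K_j}$. The middle groups of $b_j$ are the groups $G\cap hK_jh^{-1}$, which are stabilisers of letters in $G$. Their maps to $K_j$ are $G$-maps by (L2). So $a$ and $b$ lie in $\B(\F_G\cup\{G\})$. The endomorphism $ba$ of $G$ corresponds to the $G$-set $\bigsqcup_jH/K_j=X$. Hence $1-F\simeq1-X$, and $F$ is also a $G$-coding. The torsion is $[U_{F,F}]=0$.
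\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clean}]
Local equivalence is necessary by Theorem \ref{thm:main}, so let $\theta$ be a local equivalence. Case (c) is immediate from Theorem \ref{thm:main}.

In case (b), the group $G$ is itself a fixer. Identify $G$ with $\theta G\leq H$, and $X$ with $Y$ as $G$-sets. By (L2), each $\theta_P$ is then an $H$-map. So the identity maps also form a local equivalence, and Corollary \ref{cor:subgroup} applies.

In case (a), let $K$ be the stabiliser of a letter in $G$. Then $\theta K$ is a maximal fixer, so it is the stabiliser of a letter in $H$. For a fixer $P\leq K$, counting the elements $g$ with $g^{-1}Pg\leq K$ in two ways gives
\[
|\Fix(P)|\cdot|K|=|C_G(P)|\cdot\#\{G\text{-maps }P\to K\}.
\]
Hence $|C_G(P)|=|C_H(\theta P)|$. For a $G$-map $\phi\colon P\to K$, exactly $|C_G(P)|$ elements $g\in G$ satisfy $pg=g\phi(p)$ for all $p\in P$. So the bisets ${}_KG_K$ and ${}_KH_K$ have the same mark at every subgroup of $K\times K$ that is a stabiliser in either of them. They are therefore isomorphic. This single biset is both a $G$-coding and an $H$-coding, and so $\tau(\theta)=0$.

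For the last statement, note that passing to $X^k$ and $Y^k$ does not change the fixers or the local equivalences. Let $E,F$ be as in \eqref{eq:EF}, and put $D=E-F$, so that $DE=DF=0$. We have $E=ab$ with $ba=X$, as in Corollary \ref{cor:subgroup}. So $E^k$ is a $G$-coding for the alphabet $X^k$, and similarly $F^k$ is an $H$-coding for $Y^k$. Since $EF=F^2$, the torsion for these alphabets is
\[
[1+E^k-F^k]=[1+E^{k-1}D]=[1+DE^{k-1}]=0.\qedhere
\]
\end{proof}

\section{Examples and Remarks}\label{sec:examples}

\noindent\emph{Transitive groups.}
The group $V(E,i)$ depends only on abstract bisets, so the proof of Theorem \ref{thm:clean}(a) gives a second form of the classification.

\begin{cor}
Let $G\leq S_n$ and $H\leq S_m$ be transitive, and let $x\in X$ and $y\in Y$. Then $V_n(G)\cong V_m(H)$ if and only if there is an isomorphism $G_x\to H_y$ under which the bisets ${}_{G_x}G_{G_x}$ and ${}_{H_y}H_{H_y}$ are isomorphic. In that case $|G|=|H|$.
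\end{cor}

\noindent\emph{Semiregular groups.}
A subgroup of $S_n$ is locally equivalent to the trivial subgroup exactly when its only fixer is trivial, that is, when it is semiregular. With Theorem \ref{thm:clean}(b), this is the first theorem of \cite{BDJ}.

For the second, let $G$ normalise a semiregular group $N$ and preserve a transversal $R$ of its orbits. Then $(NG)_r=G_r$ for $r\in R$. If $x$ lies in the $N$-orbit of $r$, then $G_x=(NG)_r\cap(NG)_x$. So every fixer of $G$ is a fixer of $NG$, and every fixer of $NG$ is conjugate to one of these. The retraction $NG\to G$ shows that $NG$-maps between subgroups of $G$ are $G$-maps. Corollary \ref{cor:subgroup} gives $V_n(NG)\cong V_n(G)$.

\medskip\noindent\emph{Symmetric groups.}
The fixers of $S_n$ are the groups $\mathrm{Sym}(T)$ with $T\subsetneq X$, and the maps between the nontrivial ones are induced by injections of these sets. An injection between subsets of $\{1,\dots,n-1\}$ extends to an element of $S_{n-1}$. So Corollary \ref{cor:subgroup} gives
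\[
V_n(S_n)\cong V_n(S_{n-1})\qquad(n\geq2).
\]
For $n\leq4$ this appears in \cite{BDJ}. For $n\geq5$ the group $S_n$ has no nontrivial semiregular normal subgroup, so the construction there does not apply. Conversely, a group locally equivalent to $S_n$ has a fixer of order $(n-1)!$, so it is $S_n$ or a conjugate of $S_{n-1}$.

\medskip\noindent\emph{The case $n=4$.}
By Theorem \ref{thm:main} and Theorem \ref{thm:clean}(b), the eleven conjugacy classes of subgroups of $S_4$ give five isomorphism types.
\[
\begin{array}{l|l}
\text{subgroups of }S_4&\text{classes of nontrivial fixers}\\ \hline
\text{the four semiregular classes}&\text{none}\\
\langle(1\,2)\rangle,\ \langle(1\,2),(1\,3\,2\,4)\rangle&C_2\\
\langle(1\,2),(3\,4)\rangle&C_2,\ C_2\\
\langle(1\,2\,3)\rangle,\ A_4&C_3\\
S_3,\ S_4&C_2,\ S_3
\end{array}
\]
The list in the 2014 preprint of \cite{BDJ} merges the second and third rows. They are distinct, because $\langle(1\,2),(3\,4)\rangle$ has two conjugacy classes of fixers of order two, while the groups in the second row have one.

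\begin{rem}
It remains open whether local equivalence alone always implies $V_n(G)\cong V_m(H)$. By Theorem \ref{thm:clean}, in a counterexample at least one group is intransitive, neither fixes a letter, and $SK_1(\Z[\Out_G(P)])\neq0$ for some fixer $P$.
\end{rem}

\end{document}
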